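# The Howard drainage network on an arbitrarily perturbed lattice converges to the Brownian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keep each point of $\mathbb Z^2$ with probability $p\in(0,1)$, move the kept points by i.i.d. lattice vectors, and join each resulting point to the nearest one in the next row. Roy, Saha and Sarkar proved that this network converges to the Brownian web when the displacements have exponential tails, are horizontally symmetric, and never point downwards. We remove every assumption on the displacement law. For any law on $\mathbb Z^2$, the network is a one-ended tree and its paths are diffusive. After a linear centering, the network and its dual converge to the Brownian web and its dual. The proof replaces renewal times by noise sensitivity.

## 1. Introduction

### The model

Fix $p\in(0,1)$ and a random vector $\Lambda=(\Lambda_1,\Lambda_2)\in\mathbb Z^2$. Each $u\in\mathbb Z^2$ carries a particle, and the particles are independent. With probability $p$ the particle has position $\xi_u=u+\Lambda^{(u)}$, where $\Lambda^{(u)}$ is a copy of $\Lambda$. Otherwise it is deleted, and we write $\xi_u=\dagger$. Let $V\subset\mathbb Z^2$ be the set of occupied sites.

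From any site $(x,t)$, water flows to the nearest point of $V$ in row $t+1$. Ties are broken by independent fair signs, one for each site. Call this point $(\Phi_{t,t+1}(x),t+1)$, and define $\Phi_{s,t}:\mathbb Z\to\mathbb Z$ for $s\le t$ by composition. The *network* has vertex set $V$ and these edges. Its paths are interpolated linearly. Put $X_t=\Phi_{0,t}(0)$.

The *dual* vertices are the midpoints of consecutive points of $V$ in a row. A dual vertex $(u,t)$ is joined to the dual vertex in row $t-1$ that separates the points of $V$ flowing to the left of $u$ from those flowing to the right of $u$.

Given $v\in\mathbb R$ and $\sigma>0$, apply the map
$$(x,t)\mapsto\Big(\frac{x-vt}{\sigma\sqrt N},\frac tN\Big)$$
to all network paths and all dual paths. Let $\mathcal X_N$ and $\widehat{\mathcal X}_N$ be the closures of the two families in the path spaces of Fontes, Isopi, Newman and Ravishankar [8]. Convergence of paths there means convergence of starting times together with locally uniform convergence in a compactified plane. Compact sets of paths carry the Hausdorff metric. Our two sets are compact, because only finitely many edges meet any bounded region. We write $(\mathcal W,\widehat{\mathcal W})$ for the Brownian web and its dual.

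### Previous results

For $\Lambda=0$, Gangopadhyay, Roy and Sarkar [2] proved that the network is a tree. Coletti, Fontes and Dias [3] proved convergence to $\mathcal W$, and the dual was added in [4]. Ghosh and Saha [5] treated a related forest on a lattice with bounded perturbations.

To my knowledge, the best result for the present model is that of Roy, Saha and Sarkar [1, Theorems 1.1, 1.2, 7.1 and Remark 1.3]. They prove that the network is a tree without bi-infinite paths, and that it converges jointly with its dual, under these assumptions:

- $\Lambda$ has exponential tails;
- $\Lambda_2\ge0$ almost surely, and $\mathbb P(\Lambda=0)>0$;
- $\Lambda$ is horizontally symmetric.

They state the symmetry for $\Lambda_1$, and their reflection argument uses it in the form $(-\Lambda_1,\Lambda_2)\overset d=\Lambda$. The recent limit theorems [6, 7] concern independent sites or flows with independent increments, so they do not cover perturbed lattices.

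### The new result

**Theorem.** *Let $p\in(0,1)$, and let $\Lambda$ have any law on $\mathbb Z^2$.*

1. *Almost surely the network is a single tree, and only finitely many vertices drain through each vertex. In particular there is no bi-infinite path.*
2. *There are $v\in\mathbb R$ and $\sigma\in(0,\infty)$ such that*
$$\mathbb EX_n=vn+O(n^{0.45}),\qquad \operatorname{Var}X_n=\sigma^2n+O(n^{0.95}).$$
*If $(-\Lambda_1,\Lambda_2)\overset d=\Lambda$, then $v=0$.*
3. *With these constants, $(\mathcal X_N,\widehat{\mathcal X}_N)\Rightarrow(\mathcal W,\widehat{\mathcal W})$.*

The theorem covers two-sided discretized Gaussian perturbations, for which [1] had to fold the vertical component upwards. It also covers laws with no moment of any order, not even a logarithmic one. The error exponents do not depend on the law, and we have not optimized them. As in [1], we assume $p<1$ throughout.

### Method

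Correlations in $V$ may decay very slowly, but a path inspects only a few sites in each row. Moreover, shifting its starting point by $j$ moves its endpoint by exactly $|j|$ in $L^1$. So a slowly varying function of the endpoint can be approximated by an exploration that is unlikely to inspect any given site. We show that such a function is almost uncorrelated with everything in a disjoint region. The error is polynomially small whatever the tail of $\Lambda$.

Several ingredients adapt known ideas. Lemma 6 adapts the revealment argument of Schramm and Steif [10]. Revealment was used to prove concentration of conditional probabilities in [13]. Lemma 5 uses Witsenhausen's tensorization of maximal correlation [12]. Lemma 3 is an analogue of an inequality of Carlen, Lieb and Loss [11], and Lemma 2 is in the spirit of Burton and Keane [14].

All of these lemmas are proved here. Beyond standard probability, we rely on one external result, a convergence criterion from [9] stated in Section 8.

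## 2. Preliminaries and the tree property

The constants $C,c>0$ may depend on $p$, on the law of $\Lambda$, and on exponents and time horizons that have been fixed. The $L^2$ norm is $\|\cdot\|$. A quantity is *negligible* in a parameter $n$ if it is $O(n^{-A})$ for every $A$.

The model is translation invariant, and adding a constant vector to $\Lambda$ does not change the law of $V$. Writing $q(z)=p\,\mathbb P(\Lambda=z)$, we may therefore assume $q(0)>0$. Then $V$ contains the i.i.d. Bernoulli set $\{u:\xi_u=u\}$.

Each $\Phi_{s,t}$ is nondecreasing, since nearest-point maps are nondecreasing however ties are broken. Also $\Phi_{s,t}(x)\to\pm\infty$ as $x\to\pm\infty$, so the fibres of $\Phi_{s,t}$ are finite.

We store the sign used for the step from $(x,t)$ at the site $(x,t+1)$. Let $\mathcal F(A)$ be generated by $V\cap A$ and the signs in $A$. Put $\mathcal F_s=\mathcal F(\{(x,t):t\le s\})$. Define
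$$m_t=\mathbb EX_t,\qquad K_n=\max_{1\le t\le n}\mathbb E\big(2|X_t-X_{t-1}|+1\big),\qquad w_n=1+\big\|\max_{t\le n}|X_t-m_t|\big\|.$$

**Lemma 1.**

(a) $\mathbb E\exp\big(c\sum_{t=1}^n|X_t-X_{t-1}|\big)\le C^n$.

(b) $\mathbb E|\Phi_{s,t}(y)-\Phi_{s,t}(x)|=|y-x|$.

(c) *For any real numbers $a_t$, we have* $K_n\le C+C\max_{t<n}\mathbb E\log(1+|X_t-a_t|)$.

*Proof.* (a) A prescribed sequence of steps $k_1,\dots,k_n$ requires at least $|k_t|$ specified sites of row $t$ to be vacant. Its probability is therefore at most $\prod_t(1-q(0))^{|k_t|}$. Sum over all sequences, taking $c$ small.

(b) This follows from monotonicity and translation invariance.

(c) Let $H(y)$ be the distance from $(y,t+1)$ to the points of $V$ in its row. It has a geometric tail. So for small $c$ the sum $S=\sum_ye^{cH(y)}(1+|y-a_t|)^{-2}$ satisfies $\mathbb ES\le C$. Now take expectations in
$$c|X_{t+1}-X_t|=cH(X_t)\le\log S+2\log(1+|X_t-a_t|).\qquad\square$$

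By (a), the sum of the first $n$ step lengths has $L^k$ norm $O(n)$ for every $k$. We use this, with Hölder's inequality, whenever we discard an event of negligible probability from an expectation. It also follows that
$$w_n\le Cn,\qquad K_n\le C\log(1+w_n)\le C\log(1+n).\tag{1}$$

For integers $t\ge0$ and $L\ge1$, let
$$h(t,L)=\mathbb P\big(\Phi_{-t,0}(\mathbb Z)\cap[0,L)\ne\emptyset\big),\qquad \hat h(t,L)=\mathbb P\big(\Phi_{0,t}(0)\ne\Phi_{0,t}(L)\big).$$
Both functions are nonincreasing in $t$ and nondecreasing in $L$. Every image point has a unique rightmost preimage, so translation invariance gives $h(t,1)=\hat h(t,1)=:\rho(t)$. By a union bound, $h(t,L)$ and $\hat h(t,L)$ are at most $L\rho(t)$.

**Lemma 2.** $\rho(t)\to0$ as $t\to\infty$.

*Proof.* Let $\Xi_s=\bigcap_{t\ge0}\Phi_{s-t,s}(\mathbb Z)$. Since fibres are finite, $\Phi_{0,1}(\Xi_0)=\Xi_1$. Translation invariance gives
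$$\mathbb E\,\#\{x\in\Xi_0:\Phi_{0,1}(x)=0\}=\mathbb P(0\in\Xi_0)=\mathbb P(0\in\Xi_1).$$
Hence $\Phi_{0,1}$ is almost surely injective on $\Xi_0$.

Suppose that $\lim\rho(t)=\mathbb P(0\in\Xi_0)>0$. Then there are $x<y$ and $z$ such that, with positive probability, $x,y\in\Xi_0$ and $(z,1)\in V$. Let $W$ consist of the sites $(x',1)$ with $x'\ne z$ and with $x'$ within distance $|x-z|+|y-z|$ of $\{x,y\}$.

Almost surely, finitely many particles lie in $W$. We may therefore prescribe their labels and positions and still have an event of positive probability. Delete these particles. Since $p<1$, the resulting event has positive probability. Rows $t\le0$ are unchanged, so $x,y\in\Xi_0$, but now both flow to $z$. This contradicts injectivity. $\square$

**Proof of part 1.** Since $\hat h(t,L)\to0$, any two paths coalesce almost surely. Each vertex has one outgoing edge, directed upwards, so there is no cycle. Every $\Xi_s$ is almost surely empty. Thus the set of vertices draining through a given vertex has bounded depth, and it is finite because fibres are finite. $\square$

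## 3. Decoupling inequalities

The underlying probability space is a product. Its *coordinates* are the particles and the signs. For $A\subset\mathbb Z^2$, let $\xi_u^A=\xi_u$ if $\xi_u\in A$, and $\xi_u^A=\dagger$ otherwise. An $\mathcal F(A)$-measurable function depends on particle $u$ only through $\xi_u^A$.

### A product inequality and a tail bound

**Lemma 3.** *If $A_1,\dots,A_k$ are disjoint and $E_i\in\mathcal F(A_i)$, then $\mathbb P(\bigcap_iE_i)\le\prod_i\mathbb P(E_i)^{1/2}$.*

*Proof.* Consider first one particle $\xi$, and bounded nonnegative functions $f_i$ of $\xi^{A_i}$. We claim that
$$\mathbb E\prod_if_i\le\prod_i\|f_i\|.\tag{2}$$
By continuity and scaling, assume $f_i(\dagger)=1$. Put $a_i=\mathbb Ef_i^2-1\ge-1$. At each value of $\xi$, at most one $f_i$ differs from $1$. So for any index set $P$,
$$\mathbb E\prod_{i\in P}f_i^2=1+\sum_{i\in P}a_i.$$
If the $a_i$ with $i\in P$ have the same sign, this is at most $\prod_{i\in P}(1+a_i)$. Split the indices into two groups by the sign of $a_i$ and apply Cauchy–Schwarz. This proves (2).

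Inequality (2) also holds for a sign coordinate on which only one of the functions depends. Integrating one coordinate at a time extends it to functions of finitely many coordinates. Finally, replace each $\mathbf 1_{E_i}$ by its conditional expectation given finitely many coordinates, and pass to the limit. $\square$

For fixed $n$, define an event and a tube by
$$T_r(y)=\{|\Phi_{0,t}(y)-y-m_t|\le r\text{ for }1\le t\le n\},$$
$$A_r(y)=\{(x,t):1\le t\le n,\ |x-y-m_{t-1}|\le3r+K_n\}.$$
On $T_r(y)$, each step has length at most $2r+K_n$. Whether a step is this short, and if so where it lands, is determined by the sites of the next row within that distance. Hence $T_r(y)$, and the path on that event, are $\mathcal F(A_r(y))$-measurable. The tubes $A_r(y)$ and $A_r(y')$ are disjoint if $|y-y'|>6r+2K_n$.

**Lemma 4.** *For all $n\ge1$ and $x\ge0$,*
$$\mathbb P\big(\max_{t\le n}|X_t-m_t|>xw_n\big)\le Ce^{-cx}.$$

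*Proof.* Take $r=2w_n$, so that $\mathbb P(T_r(y)^c)\le1/4$. By (1), there is an integer $L$ with $6r+2K_n<L\le Cw_n$. Suppose $X_t-m_t>kL+r$ for some $t\le n$. By monotonicity, all of $T_r(0),T_r(L),\dots,T_r(kL)$ then fail. By Lemma 3 this has probability at most $2^{-(k+1)}$. Deviations to the left are treated in the same way. $\square$

### Noise sensitivity

Every $f\in L^2$ has an orthogonal Hoeffding decomposition $f=\sum_Sf_S$, indexed by finite sets of coordinates. The component $f_S$ depends only on the coordinates in $S$ and is centered in each of them. Define the seminorm
$$\|f\|_*^2=\sum_{S\ne\emptyset}p^{2|S|}\|f_S\|^2.$$
Clearly $\|f\|_*\le\|f\|$.

**Lemma 5.** *Let $A$ and $B$ be disjoint, $f\in L^2(\mathcal F(A))$ and $g\in L^2(\mathcal F(B))$. Then*
$$|\operatorname{Cov}(f,g)|\le\|f\|_*\|g\|.\tag{3}$$
*If $\operatorname{dist}(A,B)>2L$, then also*
$$|\operatorname{Cov}(f,g)|\le\Big(\frac{\mathbb P(|\Lambda|>L)}{1-p}\Big)^{1/2}\|f\|\|g\|.\tag{4}$$

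*Proof.* Fix $u$, and put $a=\mathbb P(\xi_u\in A)$ and $b=\mathbb P(\xi_u\in B)$, so that $a+b\le p$. Let $r_u$ be the norm of conditional expectation given $\xi_u^B$, acting on centered functions of $\xi_u^A$. If $a=0$, then $r_u=0$. Otherwise, for such a function $\phi$, centering gives
$$\|\mathbb E[\phi\mid\xi_u^B]\|^2=\frac b{1-b}\phi(\dagger)^2,\qquad \|\phi\|^2\ge\frac{1-a}a\phi(\dagger)^2.$$
Therefore
$$r_u^2\le\frac a{1-b}\cdot\frac b{1-a}.$$
Both factors are at most $p$. Hence $r_u\le p$ and $r_u^2\le\min(a,b)/(1-p)$. If $\operatorname{dist}(A,B)>2L$, then $\min(a,b)\le\mathbb P(|\Lambda|>L)$.

Now $\operatorname{Cov}(f,g)=\sum_{S\ne\emptyset}\mathbb Ef_Sg_S$. If $S$ contains a sign, one of $f_S,g_S$ vanishes. Otherwise $f_S$ is a function of $(\xi_u^A)_{u\in S}$, centered in each variable, and likewise for $g_S$ with $B$. Operator norms multiply under tensor products, so
$$|\mathbb Ef_Sg_S|\le\|f_S\|\|g_S\|\prod_{u\in S}r_u.$$
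Both claims follow from Cauchy–Schwarz. $\square$

The next lemma is the key estimate.

**Lemma 6.** *Let $\Psi:\mathbb R^2\to[0,1]$ be $\lambda$-Lipschitz in each variable. For $s,y,y'\in\mathbb Z$, the function $f=\Psi(\Phi_{s,s+n}(y),\Phi_{s,s+n}(y'))$ satisfies*
$$\|f\|_*\le C(\lambda K_n)^{1/4}.$$

*Proof.* Let $\ell\ge1$ be an integer. For $0\le j<\ell$, define $f^{(j)}$ in the same way from the starting points $y+j$ and $y'+j$. Let $\bar f$ be the average of these functions. By Lemma 1(b), $\|f-f^{(j)}\|^2\le\mathbb E|f-f^{(j)}|\le2\lambda j$. Thus
$$\|f-\bar f\|\le\sqrt{2\lambda(\ell-1)}.\tag{5}$$

*Step 1: exploration.* A query of a site reveals its sign and the labels of all particles located there. To compute $f^{(j)}$, follow the two paths. At each step, query the next row in order of increasing distance from the current position, and stop after completing the first distance at which a site is occupied. No site is queried twice.

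Let $J_j$ be the set of queried sites, and let $\mathcal E_j$ be the $\sigma$-field of the answers. A step of length $k$ needs at most $2k+1$ queries, and $J_j$ has the law of $J_0+(j,0)$. Hence every site $z$ satisfies
$$\frac1\ell\sum_j\mathbb P(z\in J_j)\le\delta:=\frac{2K_n}\ell.\tag{6}$$

Call a coordinate *found* if it is a sign in $J_j$ or a particle located in $J_j$. At any stage of the exploration, the coordinates are conditionally independent given the answers so far. The found coordinates are fixed. The other signs have their original law, and each other particle is conditioned to avoid the queried sites.

Avoiding the queried sites has probability at least $1-p$. So a query of $z$ finds particle $u$ with conditional probability at most $q(z-u)/(1-p)$. Summing over $z$ and using (6), we see that each coordinate is found with probability at most $\delta/(1-p)$, on average over $j$.

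*Step 2: one level of the decomposition.* Let $g=\sum_{|S|=k}g_S$ be a finite sum of Hoeffding components, with $k\ge1$ and $\|g\|=1$. We claim that
$$\frac1\ell\sum_j\|\mathbb E[g\mid\mathcal E_j]\|^2\le\frac{3k\delta}{1-p}.\tag{7}$$

For two assignments $a,a'$ of the coordinates in $S$, put
$$\nabla_S(a,a')=\sum_{T\subset S}(-1)^{|T|}g_S(a'_T,a_{S\setminus T}).$$
Consider any product law $\nu$ under which the $g_S$ are square integrable. No term of $g$ other than $g_S$ depends on all the coordinates in $S$. So the $S$-component of $g$, in the Hoeffding decomposition for $\nu$, has squared norm
$$2^{-k}\iint\nabla_S(a,a')^2\,d\nu(a)\,d\nu(a').$$

Apply this to the conditional law given $\mathcal E_j$. If no coordinate of $S$ is found, the conditional law of these coordinates dominates their original law $\mu$ restricted to assignments with no particle in $J_j$. Consequently
$$\operatorname{Var}(g\mid\mathcal E_j)\ge\sum_S2^{-k}\iint\nabla_S(a,a')^2\,\mathbf 1_{Q_j(S,a,a')}\,d\mu(a)\,d\mu(a').$$
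Here $Q_j(S,a,a')$ is the event that no coordinate of $S$ is found and no particle position listed in $a$ or $a'$ belongs to $J_j$.

For fixed $S,a,a'$, Step 1 shows that the average over $j$ of $\mathbb P(Q_j(S,a,a'))$ is at least $1-k\delta/(1-p)-2k\delta$. Without the indicators, the sum equals $\|g\|^2=1$. Since $\|\mathbb E[g\mid\mathcal E_j]\|^2=1-\mathbb E\operatorname{Var}(g\mid\mathcal E_j)$, this proves (7).

*Step 3: conclusion.* Each $f^{(j)}$ is $\mathcal E_j$-measurable and bounded by $1$. So (7) gives $|\mathbb E\bar fg|^2\le3k\delta/(1-p)$. Taking the supremum over $g$ yields
$$\sum_{|S|=k}\|\bar f_S\|^2\le\frac{3k\delta}{1-p}.$$
Since $\sum_kkp^{2k}<\infty$, we get $\|\bar f\|_*^2\le CK_n/\ell$. Combine this with (5), and take $\ell=\lceil(K_n/\lambda)^{1/2}\rceil$. $\square$

## 4. Conditional increments and growth of fluctuations

Monotonicity makes Lemma 6 uniform in the starting points. This lets us start from positions that depend on the past.

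**Proposition 7.** *Let $R\ge1$, and let $I$ be an interval of integers of length at most $2R$. Let $\Psi:\mathbb R^2\to[0,1]$ be nondecreasing and $1/R$-Lipschitz in each variable. Write $\Delta(y)=\Phi_{s,s+n}(y)-y$. Then*
$$\mathbb E\max_{y,y'\in I}\Big|\mathbb E[\Psi(\Delta(y),\Delta(y'))\mid\mathcal F_s]-\mathbb E\Psi(\Delta(y),\Delta(y'))\Big|\le C(K_n/R)^{1/8}.$$

*Proof.* Put $\varepsilon=(K_n/R)^{1/8}$. We may assume $\varepsilon\le1$. Since $\varepsilon R\ge1$, the integer $d=\lceil\varepsilon R\rceil$ is at most $2\varepsilon R$. Let $y_-=d\lfloor y/d\rfloor$ and $y_+=y_-+d$. By monotonicity,
$$\Delta(y_-)-d\le\Delta(y)\le\Delta(y_+)+d.$$
Thus $\Psi(\Delta(y),\Delta(y'))$ lies between the two functions
$$f_\pm=\Psi\big(\Delta(y_\pm)\pm d,\ \Delta(y'_\pm)\pm d\big).$$
By translation invariance, $\mathbb Ef_+-\mathbb Ef_-\le4d/R\le8\varepsilon$.

The functions $f_\pm$ depend only on rows above $s$. By (3) and Lemma 6,
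$$\|\mathbb E[f_\pm\mid\mathcal F_s]-\mathbb Ef_\pm\|\le\|f_\pm\|_*\le C\varepsilon^2.$$
As $y,y'$ range over $I$, at most $C\varepsilon^{-2}$ such functions occur. The maximum of these deviations therefore has $L^2$ norm at most $C\varepsilon$. $\square$

Define the fluctuation exponent
$$\gamma=\limsup_{n\to\infty}\frac{\log w_n}{\log n}\in[0,1].$$

**Proposition 8.** $\gamma>0$.

*Proof.* Put $\alpha=1/20$, and define
$$\varphi_n(\theta)=\mathbb Ee^{i\theta X_n},\qquad u_n=1-|\varphi_n|^2,\qquad G_n=\int_0^1u_n(\theta)\,\theta^{-1-\alpha}\,d\theta.$$
Let $G_n^*=\max_{t\le n}G_t$. Since $u_t(\theta)\le\min(1,\theta^2\operatorname{Var}X_t)$, we have $G_n^*\le Cw_n^\alpha$. It suffices to show that $G_n^*$ grows at least like a power of $n$.

Let $a_n$ be a median of $X_n$, and let $X_n'$ be an independent copy of $X_n$. For $R\ge1$, the symmetrization and truncation inequalities give
$$\mathbb P(|X_n-a_n|\ge R)\le2\mathbb P(|X_n-X_n'|\ge R)\le CR\int_0^{1/R}u_n(\theta)\,d\theta\le CG_nR^{-\alpha}.\tag{8}$$
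By Lemma 1(c), it follows that $K_n\le C\log(2+G_n^*)$.

*Step 1: $G_n$ is unbounded.* Otherwise (8) provides an integer $R$ with $\mathbb P(|X_n-a_n|\ge R)\le1/4$ for all $n$. The paths from $0$ and $2R$ would then be distinct at time $n$ with probability at least $1/2$, for every $n$. This contradicts Lemma 2.

*Step 2: doubling the time.* Fix $\theta\in(0,1]$ and put $R=\theta^{-16/15}$. Let $\bar x$ be the nearest point to $x$ in $[a_n-2R,a_n+2R]$, and put
$$\chi(x)=\min\big(1,(|x-a_n|-R)_+/R\big).$$
Then $|e^{i\theta x}-e^{i\theta\bar x}|\le2\chi(x)$ and $\mathbb E\chi(X_n)\le\mathbb P(|X_n-a_n|>R)$.

The functions $\cos\theta\bar x$, $\sin\theta\bar x$ and $\chi(x)$ are $\theta$-Lipschitz, and are constant on either side of an interval of length $4R$. So each has the form $\mathrm{const}+4\theta R(\psi_1-\psi_2)$, where $\psi_1,\psi_2$ are nondecreasing, $[0,1]$-valued and $1/R$-Lipschitz.

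Apply Proposition 7 to these functions, with $s=n$ and $I=[a_n-R,a_n+R]\cap\mathbb Z$. We have $X_{2n}=X_n+\Delta(X_n)$, and $X_n$ is $\mathcal F_n$-measurable. Using (8), we obtain
$$\begin{aligned}|\varphi_{2n}(\theta)-\varphi_n(\theta)^2|&\le C\theta R(K_n/R)^{1/8}+C\,\mathbb P(|X_n-a_n|>R)\\&\le CK_n\theta^{1/15}+C\min(1,G_n\theta^{16\alpha/15}).\end{aligned}$$
Moreover, $u_{2n}\ge u_n+u_n(1-u_n)-2|\varphi_{2n}-\varphi_n^2|$. Since $\alpha<1/15$, integration gives
$$G_{2n}\ge G_n+\int_0^1u_n(1-u_n)\,\theta^{-1-\alpha}d\theta-CK_n-CG_n^{15/16}.\tag{9}$$

*Step 3: the integral in (9) is at least $cG_n$.* This is clear if $u_n\le1/2$ on $[0,1]$. Otherwise let $\theta_*$ be the first point at which $u_n=1/2$. The function $\sqrt{2u_n(\theta)}=\|1-e^{i\theta(X_n-X_n')}\|$ is subadditive in $\theta$. Hence $u_n(\theta)+u_n(\theta_*-\theta)\ge1/4$, and so
$$\int_0^{\theta_*}u_n\,\theta^{-1-\alpha}d\theta\ge\frac{\theta_*^{-\alpha}}8\ge\frac\alpha8\int_{\theta_*}^1u_n\,\theta^{-1-\alpha}d\theta.$$
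The claim follows because $1-u_n\ge1/2$ on $[0,\theta_*]$.

Finally, apply (9) at a time $t\le n$ with $G_t=G_n^*$. At such a time $K_t\le C\log(2+G_t)$. So $G_{2n}^*\ge(1+c)G_n^*$ once $G_n^*$ is large enough. By Step 1 this holds for all large $n$, which gives the required growth. $\square$

## 5. The mean and the variance

**Lemma 9.** *Fix $r>\gamma$. Let $n$ be large, $R\ge n^r$, $0\le j\le n$ and $s\in\mathbb Z$. Put $D(y)=\Phi_{s,s+j}(y)-y-m_j$. For every interval $I$ of integers of length at most $2R$,*
$$\mathbb E\max_{y\in I}\big|\mathbb E[D(y)\mid\mathcal F_s]\big|\le CR^{8/9},\tag{10}$$
$$\mathbb E\max_{y,y'\in I}\big|\mathbb E[D(y)D(y')\mid\mathcal F_s]-\mathbb E[D(y)D(y')]\big|\le CR^{17/9}.\tag{11}$$
*If $|y-y'|\ge R$, then*
$$|\mathbb E[D(y)D(y')]|\le CR^{17/9}.\tag{12}$$

*Proof.* Since $r>\gamma$, we have $R/w_n\ge R^c$. Let $\bar D(y)$ be $D(y)$ clipped to $[-R,R]$. By Lemma 4, replacing $D$ by $\bar D$ causes errors that are negligible in $R$, even after summing over $y,y'\in I$.

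Write $\bar D=2R\psi(D)-R$, where $\psi$ is nondecreasing, $[0,1]$-valued and $1/(2R)$-Lipschitz. Apply Proposition 7 to $\psi(D(y))$ and to $\psi(D(y))\psi(D(y'))$. This gives (10) and (11), because $(K_n/R)^{1/8}\le CR^{-1/9}$ by (1).

For (12), take $s=0$ and use the tubes of Section 3 for $j$ steps, with parameter $R/7$. The tubes around $y$ and $y'$ are disjoint when $n$ is large. Let
$$f=D(y)\mathbf 1_{T_{R/7}(y)},\qquad g=D(y')\mathbf 1_{T_{R/7}(y')}.$$
By Lemma 4, these differ negligibly in $L^2$ from the centered variables $D(y),D(y')$ and from their clipped versions. Lemma 6 then gives $\|f\|_*\le CR(K_n/R)^{1/4}$. Also $\|g\|\le R$. Now apply (3). $\square$

We need an elementary fact about nearly additive sequences. Suppose $|a_{i+j}-a_i-a_j|\le C(i+j)^\beta$ for all $i,j\ge1$, where $\beta>0$ and $\beta\ne1$. Repeatedly splitting $k$ into halves gives
$$|a_{kn}-ka_n|\le Cn^\beta k^{\max(1,\beta)}.\tag{13}$$
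In particular, $a_k=O(k^{\max(1,\beta)})$. If $\beta<1$, compare both $a_n/n$ and $a_k/k$ with $a_{kn}/(kn)$. This shows that $a_n/n$ has a limit $a$, and that $a_n=an+O(n^\beta)$.

**Proposition 10.** *Part 2 of the Theorem holds, and $\gamma=1/2$.*

*Proof.* Let
$$\gamma'=\limsup_{n\to\infty}\frac{\log(1+\operatorname{Var}X_n)}{2\log n}.$$
Clearly $\gamma'\le\gamma$. We first show equality. Fix $\varepsilon\in(0,1)$, put $n=\lceil N^{1-\varepsilon}\rceil$, and let
$$M=\max\{|X_{jn+i}-X_{jn}-m_i|:0\le j\le N/n,\ 0\le i\le n\}.$$
By Lemma 1(a), $\max_{t\le N}|X_t|\le N^2$ outside an event of negligible probability. Apply Lemma 4 with a union bound over all starting points $(x,jn)$ with $|x|\le N^2$. For large $N$ this gives $\|M\|\le w_n\log^2N+1$.

For $t=jn+i$ we have $|X_t-m_t|\le|X_{jn}-m_{jn}|+M+\mathbb EM$. Hence
$$w_N\le1+(N/n+1)^{1/2}\max_{t\le N}\sqrt{\operatorname{Var}X_t}+2\|M\|.$$
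It follows that $\gamma\le\max(\gamma'+\varepsilon/2,(1-\varepsilon)\gamma)$. Since $\gamma>0$ and $\varepsilon$ is arbitrary, $\gamma=\gamma'$.

Next fix $r>\gamma$. For $i,j\ge1$, apply Lemma 9 with $n=i+j$, $R=n^r$, $s=i$ and $I=[m_i-R,m_i+R]\cap\mathbb Z$. By Lemma 4, $X_i\in I$ outside an event of negligible probability. Since $X_i$ is $\mathcal F_i$-measurable, (10) and (11) give
$$|\mathbb ED(X_i)|\le CR^{8/9},\qquad |\mathbb E[(X_i-m_i)D(X_i)]|\le CR^{17/9},$$
$$|\mathbb E[D(X_i)^2]-\operatorname{Var}X_j|\le CR^{17/9}.$$
Since $X_{i+j}=X_i+m_j+D(X_i)$, we conclude that
$$|m_{i+j}-m_i-m_j|\le C(i+j)^{8r/9},\tag{14}$$
$$|\operatorname{Var}X_{i+j}-\operatorname{Var}X_i-\operatorname{Var}X_j|\le C(i+j)^{17r/9}.\tag{15}$$
Small values of $i+j$ are absorbed into $C$.

By (13) and (15), letting $r\downarrow\gamma$, we have $2\gamma=2\gamma'\le\max(1,17\gamma/9)$. Therefore $\gamma\le1/2$. For $r$ close to $\gamma$ we thus have $17r/9<1$, and
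$$\operatorname{Var}X_n=\sigma^2n+O(n^{17r/9})$$
for some $\sigma\ge0$. If $\sigma=0$, then $2\gamma\le17\gamma/9$, which contradicts Proposition 8. So $\sigma>0$ and $\gamma=1/2$.

Taking $r=0.501$ in (14) and (15) gives the stated expansions. If the law of $\Lambda$ is invariant under horizontal reflection, then $X_n$ is symmetric, so $v=0$. $\square$

## 6. Finitely many paths

In this section and the next, $N$ is large and
$$n=\lfloor N^{0.994}\rfloor,\qquad b=N^{0.498},\qquad d_N=\lceil N^{0.499}\rceil,\qquad R=N^{0.501}.$$
Note that $n^{0.501}\le b\le R$.

Fix $T\ge1$. Consider two paths started at deterministic sites $(x,t)$ with $|t|\le TN$ and $|x-vt|\le T\sqrt N$. Let $U_s$ and $U'_s$ be their positions at time $s$, minus $vs$. For an integer $s\le TN$ not earlier than either starting time, write $\delta U=U_{s+n}-U_s$ and $\delta U'=U'_{s+n}-U'_s$.

**Lemma 11.** *Uniformly in these choices,*
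$$\mathbb E\big|\mathbb E[\delta U\mid\mathcal F_s]\big|\le CN^{0.45},\tag{16}$$
$$\mathbb E\big|\mathbb E[(\delta U)^2\mid\mathcal F_s]-\sigma^2n\big|\le CN^{0.95},\tag{17}$$
$$\mathbb E\Big[\big|\mathbb E[\delta U\,\delta U'\mid\mathcal F_s]\big|\,\mathbf 1_{|U_s-U'_s|\ge b}\Big]\le CN^{0.95}.\tag{18}$$
*Outside an event of negligible probability,*
$$|U_s|\le R\qquad\text{and}\qquad\max_{i\le n}|U_{s+i}-U_s|\le N^{0.4975}.\tag{19}$$

*Proof.* The first bound in (19) follows from Lemma 4 and Proposition 10. For the second, note that $w_n\le N^{0.497+o(1)}$, and apply Lemma 4 with a union bound over starting positions in $I=[vs-R,vs+R]\cap\mathbb Z$.

If the position at time $s$ is $y\in I$, then $\delta U=D(y)+m_n-vn$, in the notation of Lemma 9 with $j=n$. So (16) and (17) follow from (10), (11) and Proposition 10. For (18), use also (12), with $b$ in place of $R$. $\square$

For $(x,t)\in\mathbb R^2$, take the path from the site $(\lfloor v\lfloor Nt\rfloor+\sigma\sqrt Nx\rfloor,\lfloor Nt\rfloor)$. Remove its first step, so that it starts in $V$, and rescale it. Call the result $\pi_N^{(x,t)}\in\mathcal X_N$. Removing one step does not affect its limit.

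**Proposition 12.** *For any $z_1,\dots,z_k\in\mathbb R^2$, the paths $\pi_N^{z_1},\dots,\pi_N^{z_k}$ converge jointly to coalescing standard Brownian motions started at these points.*

*Proof.* A time interval of length $O(N)$ contains $O(N^{0.006})$ blocks of length $n$. By Lemma 11, the block increments $\delta U/(\sigma\sqrt N)$ of one path have three properties:

- The sum of the absolute values of their conditional means tends to $0$ in $L^1$.
- The sum of their conditional second moments tends in $L^1$ to the elapsed rescaled time.
- The sum of their third absolute moments is $O(N^{0.006-0.0075})$, which tends to $0$.

These are the conditions of the martingale functional central limit theorem [15], in Lyapunov form. By (19), oscillations inside blocks vanish after rescaling. So each path converges to Brownian motion, and the $k$-tuple is tight.

Let $(B^1,\dots,B^k)$ be a subsequential limit. Sum (16) over blocks and test against bounded continuous functions of the past of all $k$ paths. The rescaled positions are bounded in $L^2$ by Proposition 10, so we can pass to the limit. This shows that each $B^i$ is a martingale in the joint filtration.

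Let $Z=B^i-B^j$, considered after both starting times, and let $\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. Expand $\chi((U-U')/(\sigma\sqrt N))$ to second order over each block. On the support of $\chi''$ we have $|U_s-U_s'|\ge b$ for large $N$. Therefore (16)–(19) show that
$$\chi(Z_t)-\int^t\chi''(Z_s)\,ds$$
is a martingale. We may choose $\chi''=1$ on any given compact interval not containing $0$. Comparison with Itô's formula then gives $d\langle Z\rangle_t=2\,dt$ on $\{Z_t\ne0\}$. Thus $d\langle B^i,B^j\rangle=0$ while $B^i\ne B^j$.

By monotonicity, $Z$ does not take both signs. As it is a time-changed Brownian motion, it must stay at $0$ after hitting $0$. Lévy's characterization, applied between successive starting and meeting times, now identifies the limit as coalescing Brownian motions. $\square$

## 7. Coalescence estimates

Proposition 12 shows that paths become close on the scale $\sqrt N$. To exclude extra paths in the limit, we need to control exact coalescence. We do this by descending through the scales.

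**Lemma 13.** *Let $L$ be an integer with $b\le L\le\sqrt N$, and put $Z_s=\Phi_{0,s}(L)-\Phi_{0,s}(0)$. There is a deterministic integer $s\in[0,N]$ such that $\mathbb P(Z_s\ge b)\le CL/\sqrt N$.*

*Proof.* Let $\chi(z)=e^{-z/\sqrt N}$ for $z\ge0$. This function is convex, $|\chi'|\le N^{-1/2}$, and $\chi''\ge e^{-2}/N$ on $[0,2\sqrt N]$. With $\delta Z=Z_{s+n}-Z_s$, it follows that
$$\chi(Z_{s+n})-\chi(Z_s)\ge\chi'(Z_s)\,\delta Z+\frac cN(\delta Z)^2\,\mathbf 1\{b\le Z_s\le\sqrt N,\ |\delta Z|\le\sqrt N\}.$$
By Lemma 11, the expectation of the right side is at least
$$c\,\frac nN\,\mathbb P(b\le Z_s\le\sqrt N)-CN^{-0.05}.$$

Sum over $s=jn$ with $0\le j<\lfloor N/n\rfloor$. The left sides sum to at most $1-\chi(L)\le L/\sqrt N$. So one of these times satisfies
$$\mathbb P(b\le Z_s\le\sqrt N)\le CL/\sqrt N+CN^{-0.044}\le CL/\sqrt N.$$
Finally, $\mathbb P(Z_s>\sqrt N)\le L/\sqrt N$ by Lemma 1(b) and Markov's inequality. $\square$

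**Proposition 14.** *There are numbers $\varepsilon_t\to0$ such that, for all $t,L\ge1$,*
$$h(t,L)+\hat h(t,L)\le CL/\sqrt t+\varepsilon_t.$$

*Proof.* Let $e$ denote either $h$ or $\hat h$. We first prove that, for large $N$ and all $t\ge0$, $L\ge1$,
$$e(t+N,L)\le e(t,d_N)+CL/\sqrt N+CN^{-0.001}.\tag{20}$$
Write $d=d_N$.

*Proof of (20) for $h$.* Choose $s$ by Lemma 13 with initial distance $d$. Put $Y_i=\Phi_{0,s}(id)$ and $Z=Y_1-Y_0$. Define
$$S=\{x\in\mathbb Z:\Phi_{-t,s}(\mathbb Z)\cap[x,x+L)\ne\emptyset\},\qquad O=\{\Phi_{-t,0}(\mathbb Z)\cap[0,d)\ne\emptyset\}.$$
The intervals $(Y_i,Y_{i+1}]$ partition $\mathbb Z$. Translating the $i$-th term below by $-id$, we get
$$d\,h(t+s,L)=\sum_i\mathbb E\,\#\big(S\cap[0,d)\cap(Y_i,Y_{i+1}]\big)=\mathbb E\,\#\big(S\cap(Y_0,Y_1]\big).$$

The last count is always at most $Z$. If $O$ fails, no point of $\Phi_{-t,s}(\mathbb Z)$ lies strictly between $Y_0$ and $Y_1$, and the count is at most $\min(Z,L)$. Thus
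$$d\,h(t+s,L)\le\mathbb E[Z\mathbf 1_O]+\mathbb E\min(Z,L).$$
Since $O\in\mathcal F_0$, inequality (10), with $N$ in place of $n$, bounds the first term by $d\,h(t,d)+CN^{0.45}$. By the choice of $s$, the second term is at most $b+CLd/\sqrt N$. Divide by $d$ and use $h(t+N,L)\le h(t+s,L)$.

*Proof of (20) for $\hat h$.* The claim is trivial unless $d\le L\le\sqrt N$. In that case choose $s$ and $Z_s$ by Lemma 13 with initial distance $L$. For an offset $a\in\{0,\dots,d-1\}$, put
$$I_i=[a+id,a+(i+1)d],\qquad\psi_i(x)=\min\big(1,(\operatorname{dist}(x,\mathbb R\setminus I_i)-b)_+/b\big).$$
The sum $\sum_i\psi_i$ is at most $1$, and it equals $1$ at distance at least $2b$ from $a+d\mathbb Z$. By averaging over $a$, we can choose the offset so that $\mathbb E[1-\sum_i\psi_i(X_s)]\le Cb/d$.

Let $O_i$ be the event that $\Phi_{s,s+t}$ is not constant on $I_i\cap\mathbb Z$. It depends only on rows above $s$, and it has probability $\hat h(t,d)$. If $Z_s<b$ and $\psi_i(X_s)>0$, both paths lie in $I_i$ at time $s$. Hence
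$$\hat h(t+s,L)\le\mathbb P(Z_s\ge b)+Cb/d+\sum_i\mathbb E[\psi_i(X_s)\mathbf 1_{O_i}].$$

By (19), the intervals that miss $[vs-R,vs+R]$ contribute a negligible amount in total. There are at most $CN^{0.002}$ other intervals. For each of them, (3) and Lemma 6 give
$$\mathbb E[\psi_i(X_s)\mathbf 1_{O_i}]\le\hat h(t,d)\,\mathbb E\psi_i(X_s)+C(K_N/b)^{1/4}.$$
The last term is $O(N^{-0.12})$. Summing over $i$ proves (20).

*Iteration.* Let $N_0$ be large, $N\ge N_0$ and $M=\lfloor N^{0.999}\rfloor\le N/2$. Apply (20) with $(t+M,M,d_N)$ in place of $(t,N,L)$. This gives
$$e(t+N,d_N)\le e(t+2M,d_N)\le e(t+M,d_M)+CN^{-0.0005}.$$
Iterate until the scale falls below $N_0$. The scale at least halves at each step, so the errors sum to at most $CN_0^{-0.0005}$. Since $e(t,L)\le L\rho(t)$, we obtain
$$e(t+N,d_N)\le d_{N_0}\rho(t)+CN_0^{-0.0005}.$$
Take $t=N$, let $N\to\infty$, and then let $N_0\to\infty$. By Lemma 2, $e(2N,d_N)\to0$. One more application of (20) gives $e(3N,L)\le CL/\sqrt N+o(1)$, uniformly in $L$. Monotonicity in $t$ completes the proof. $\square$

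## 8. Convergence to the Brownian web

We use the following criterion of Coupier, Saha, Sarkar and Tran [9, Theorem 6.3], also quoted in [1, Theorem 7.3].

**Criterion.** *Let $\mathcal X_N$ and $\widehat{\mathcal X}_N$ be random compact sets of non-crossing forward paths and non-crossing backward paths. Assume the following.*

(i) *Paths of $\mathcal X_N$ do not cross paths of $\widehat{\mathcal X}_N$.*

(ii) *For each $z$ in a countable dense subset of $\mathbb R^2$ there is a path $\pi_N^z\in\mathcal X_N$, and every finite family of these paths converges to coalescing Brownian motions from the corresponding points.*

(iii) *The starting points of $\widehat{\mathcal X}_N$ become dense in $\mathbb R^2$.*

(iv) *In every subsequential limit $(\mathcal Z,\widehat{\mathcal Z})$, almost surely no forward path and backward path coincide in $\mathbb R^2$ for a set of times of positive Lebesgue measure.*

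*Then $(\mathcal X_N,\widehat{\mathcal X}_N)\Rightarrow(\mathcal W,\widehat{\mathcal W})$.*

**Proof of part 3.** The non-crossing properties hold by construction. Condition (ii) is Proposition 12. Condition (iii) holds because $V$ contains a Bernoulli set of positive density. It remains to verify (iv).

Fix $s\in\mathbb R$, $\varepsilon>0$ and an open interval $J$ of length $\delta$. Let $E_J$ be the event that both of the following hold:

- some path of $\mathcal Z$ starting before time $s-\varepsilon$ is in $J$ at time $s$;
- some path of $\widehat{\mathcal Z}$ starting after time $s+\varepsilon$ is in $J$ at time $s$.

We claim that
$$\mathbb P(E_J)\le C\delta^2/\varepsilon.\tag{21}$$

Put $t_\pm=\lfloor Ns\rfloor\pm\lceil\sqrt N\rceil$, $M=\lfloor\varepsilon N/2\rfloor$ and $J_\pm=vt_\pm+\sigma\sqrt N\,J$. Define two events:

- $O_N$: the set $\Phi_{t_--M,\,t_-}(\mathbb Z)$ meets $J_-$;
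- $\widehat O_N$: the map $\Phi_{t_+-1,\,t_+-1+M}$ is not constant on the integers within distance $1$ of $J_+$.

If a network path starting before time $t_--M$ is in $J_-$ at time $t_-$, then $O_N$ occurs.

Suppose next that a dual path starting after time $t_++M$ passes through $(u,t_+)$ with $u\in J_+$. Then $u$ is the midpoint of consecutive points of $V$ in row $t_+$. So in row $t_+-1$, all integers smaller than $u$ flow to the left of $u$, and all larger integers flow to its right. Their paths then stay on opposite sides of the dual path up to its starting time. Hence $\widehat O_N$ occurs.

The interval $J$ is open, $t_\pm/N\to s$, and convergence of paths is locally uniform. Skorokhod's representation and Fatou's lemma therefore give, along the subsequence,
$$\mathbb P(E_J)\le\liminf_N\mathbb P(O_N\cap\widehat O_N).$$
The event $O_N$ depends on rows $t\le t_-$, and $\widehat O_N$ depends on rows $t\ge t_+$. Since $t_+-t_-\to\infty$, the covariance of their indicators tends to $0$ by (4). By Proposition 14, each event has probability at most $C\delta/\sqrt\varepsilon+o(1)$. This proves (21).

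Cover $[-A,A]$ by $O(A/\delta)$ open intervals of length $\delta$, sum (21), and let $\delta\to0$. Then let $A\to\infty$ and $\varepsilon\to0$ along sequences. We conclude that, for each fixed $s$, almost surely no forward path starting before $s$ meets, at a finite position at time $s$, a backward path starting after $s$.

By Fubini's theorem, the set of times $s$ at which such a meeting occurs almost surely has Lebesgue measure zero. This proves (iv) and completes the proof of the Theorem. $\square$
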